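\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Periodic Orbits and Charge Conservation in Antidot Lattices:\\
A Trace Formula for Kubo and Landauer Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the periodic orbit expansion of the conductivity tensor with vertex
corrections and the self-consistent oscillation of the scattering rate
included. Both enter at leading order in $\hbar$. They replace the velocity
correlation function of the established trace formula by a weight built from
two solutions of the classical Boltzmann equation, which can differ from it in
sign and in order of magnitude. The same weight governs the disorder averaged
Landauer--B\"uttiker conductance and connects the two semiclassical pictures of
transport. In the limit of small angle scattering, orbits inside regular
islands drop out of the conductivity, while the weights of unstable orbits do
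not decay.
\end{abstract}
\maketitle

Quantum oscillations of a resistance have two origins. Interference modulates
the number of states which carry the current, and it modulates the number of
states into which the carriers are scattered. In the Shubnikov--de Haas (SdH)
effect of a uniform two dimensional electron gas (2DEG) the two are equally
important. Both are contained in the self-consistent Born approximation with
ladder vertex corrections, which conserves charge \cite{Ando,SdH}. For
microstructures with chaotic or mixed dynamics one relies instead on
semiclassical methods. These express the Landauer conductance through open
trajectories \cite{JBS} and the Kubo conductivity through periodic orbits.

The periodic orbit description was prompted by antidot lattices, whose
classical commensurability peaks \cite{peaks} carry quantum oscillations at low
temperature \cite{Weiss}. After earlier work by Wilkinson \cite{Wilkinson},
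Richter \cite{Richter} and Hackenbroich and von Oppen \cite{HvO} wrote these
oscillations as a Gutzwiller sum in which an orbit has the weight
\begin{equation}
{\cal C}_{ij}=\oint dt\int_0^\infty dt'\,e^{-t'/\tau_s}\,v_i(t)\,v_j(t-t')\;,
\label{old}
\end{equation}
supplemented by an area term in the Hall component. This formula has since been
applied to rectangular lattices \cite{Onderka}, continued through bifurcations
\cite{bif}, and extended to finite frequencies, where a regularized version for
clean systems has been proved \cite{freq}. Disorder enters it only through a
constant lifetime $\tau_s$, so that a scattered electron is lost. As a
consequence even an array of isolated dots acquires a dc conductivity. Nor can
$\tau_s$ be distinguished from the transport time $\tau_{tr}$, which is far
longer in high mobility samples; Ref.~\cite{HvO} describes going beyond this
approximation as an apparently difficult problem. Conserving quantum theories
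exist for unidirectional modulations \cite{oneD} and for weak localization
\cite{WL}, but to our knowledge not for the periodic orbit terms of a general
potential. Ref.~\cite{Richter} also leaves open how these terms are related to
the open trajectories of the Landauer approach (see also \cite{BN}).

This letter gives the conserving trace formula for a smooth potential, a
magnetic field and an arbitrary angular distribution of impurity scattering,
and it answers the last question for the disorder averaged conductance. An
exact identity first reduces the two-particle problem to traces over single
Green functions. Their evaluation is asymptotic in the same sense as
Gutzwiller's formula: the neglected terms are ordered in $\hbar$ one by one,
and no rigorous bound on their sum is claimed.

Consider electrons of charge $q=-e$ with $H=m^*{\bf v}^2/2+V({\bf r})$ in a
field $B$, subject to a Gaussian random potential $U$ with isotropic power
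spectrum $W(k)$. Contacts, if present, are regions with smooth absorption rates
$\gamma_a({\bf r})$, and $\gamma=\sum_a\gamma_a$. With
${\cal W}[Y]=\langle UYU\rangle$, the averaged retarded and advanced Green
functions and the ladder sum between two observables $\tilde s,s$ are
\begin{subequations}\label{scba}
\begin{gather}
G^\pm=\left(E-H-{\cal W}[G^\pm]\pm i\hbar\gamma/2\right)^{-1},\label{dyson}\\
K(\tilde s,s)=\frac{\hbar}{2\pi}\,{\rm Tr}(\tilde sY),\qquad
Y=G^+\left(s+{\cal W}[Y]\right)G^-.\label{ladder}
\end{gather}
\end{subequations}
The Kubo--St\v{r}eda conductivity \cite{Streda} and the conductance matrix
\cite{LB}, defined by $I_a=\sum_b{\cal G}_{ab}V_b$, read
\begin{subequations}\label{resp}
\begin{align}
\sigma_{ij}&=\frac{g_s}{A}\left[e^2K(v_i,v_j)
 +\epsilon_{ij}\,q\,\frac{\partial N}{\partial B}\right],\label{kubo}\\
{\cal G}_{ab}&=g_se^2\left[\delta_{ab}K(\gamma_a,\gamma)
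 -K(\gamma_a,\gamma_b)\right].\label{land}
\end{align}
\end{subequations}
Here $g_s$ is the spin degeneracy and $hK(\gamma_a,\gamma_b)$ is the
transmission from $b$ to $a$. In Eq.~(\ref{kubo}) $\gamma\to0^+$, and the trace
and the number of states $N$ refer to a unit cell of area $A$. We have omitted
the $G^+G^+$ and $G^-G^-$ terms. The relation $i\hbar Gv_jG=[x_j,G]$ reduces
them to multiples of $(e^2\hbar/m^*){\rm Tr}\,G^\pm$, whose oscillations are
smaller by a factor $\hbar$ than those found below.

In the Wigner representation ${\cal W}$ is a convolution with $W/h^2$ in
momentum at fixed position. We label the energy shell by position and direction
of motion, $z=({\bf r},\theta)$, and a prime on a function will mean its value
at $z'=({\bf r},\theta')$. For any function $\psi$,
\begin{equation}
{\cal W}[\psi\,\delta(E-H)](z)=\frac{\hbar}{2\pi}\int d\theta'\,w\,\psi',
\qquad w=\frac{m^*}{2\pi\hbar^3}\,W(|{\bf p}-{\bf p}'|/\hbar)\;.
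\label{w}
\end{equation}
The rates are $1/\tau_s=\int d\theta'\,w$ and
$1/\tau_{tr}=\int d\theta'\,w\,[1-\cos(\theta'-\theta)]$. By the semiclassical
limit we mean $\hbar\to0$ with the classical dynamics, $\gamma$ and $w$ held
fixed. We assume that the classical conductivity is finite.

We start with the exact reduction. It combines the distribution function
parametrization of the Keldysh technique with the variational principle of
transport theory \cite{tools}; the idea of dressing both vertices with classical
solutions is familiar from Refs.~\cite{KSL}. For operators $F,\tilde F$ put
\begin{equation}
PF=\frac{i}{2\pi}(G^+F-FG^-),\qquad
\tilde P\tilde F=\frac{i}{2\pi}(\tilde FG^+-G^-\tilde F)\;.
\end{equation}
Insert $Y=(2\pi/\hbar)PF$ into Eq.~(\ref{ladder}), multiply by $(G^+)^{-1}$
from the left and by $(G^-)^{-1}$ from the right, and use Eq.~(\ref{dyson}).
This shows that $Y$ solves the ladder equation with source $s={\cal D}F$.
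Likewise $\tilde Y=(2\pi/\hbar)\tilde P\tilde F$ solves the transposed equation
$\tilde Y=G^-(\tilde s+{\cal W}[\tilde Y])G^+$ with
$\tilde s=\tilde{\cal D}\tilde F$, where
\begin{subequations}\label{D}
\begin{align}
{\cal D}F&=\frac i\hbar[H,F]+\frac12\{\gamma,F\}
 +\frac i\hbar\left\langle UG^+[U,F]+[U,F]G^-U\right\rangle,\\
\tilde{\cal D}\tilde F&=-\frac i\hbar[H,\tilde F]+\frac12\{\gamma,\tilde F\}
 +\frac i\hbar\left\langle[\tilde F,U]G^+U+UG^-[\tilde F,U]\right\rangle.
\end{align}
\end{subequations}
Hence $K(\tilde s,{\cal D}F)={\rm Tr}(\tilde s\,PF)$ and
$K(\tilde{\cal D}\tilde F,s)={\rm Tr}(s\,\tilde P\tilde F)$. Since $K$ is
bilinear, for any choice of $F$ and $\tilde F$ we have
\begin{equation}
K(\tilde s,s)={\rm Tr}(\tilde s\,PF)
 +{\rm Tr}\big[(s-{\cal D}F)\,\tilde P\tilde F\big]
 +K(\tilde s-\tilde{\cal D}\tilde F,\;s-{\cal D}F)\;.
\label{exact}
\end{equation}

Now write $G^\pm=\bar G^\pm+\delta G^\pm$. The smooth part comes from paths of
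zero length, and $(i/2\pi)(\bar G^+-\bar G^-)$ has the Wigner function
$\delta(E-H)$. The remainder $\delta G^\pm$ is a sum over returning paths. We
choose $F$ and $\tilde F$ to solve ${\cal D}F=s$ and
$\tilde{\cal D}\tilde F=\tilde s$ with $G^\pm$ replaced by $\bar G^\pm$. By
Eq.~(\ref{w}) their Wigner functions on the energy shell obey, to leading
order, the Boltzmann equation and its adjoint,
\begin{equation}
\frac{df}{dt}+\gamma f+\int d\theta'\,w\,(f-f')=s,\qquad
-\frac{d\tilde f}{dt}+\gamma\tilde f+\int d\theta'\,w\,(\tilde f-\tilde f')
 =\tilde s\;,
\label{boltz}
\end{equation}
where $d/dt$ is taken along the trajectories of $H$. Here we have used
classical evolution between collisions. This requires $\tau_s$ to be short
compared with the Ehrenfest time, as it is in our limit.

At zeroth order in $\delta G$ only the first term of Eq.~(\ref{exact})
survives, and it gives the Boltzmann value
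$h^{-2}\int d{\bf r}\,d{\bf p}\,\delta(E-H)\,\tilde sf$. At first order the
last term is still absent, because each of its arguments is linear in
$\delta G$. The first term contributes ${\rm Tr}(\tilde sf\,\delta{\cal A})$,
where $\delta{\cal A}=(i/2\pi)(\delta G^+-\delta G^-)$. In the second term we
may replace $\tilde P\tilde F$ by its smooth part $Z$, whose Wigner function is
$\tilde f\,\delta(E-H)$. Moving ${\cal W}$ onto $Z$ by means of
${\rm Tr}(Z\,{\cal W}[Y])={\rm Tr}(Y\,{\cal W}[Z])$ turns this term into
\begin{equation}
-\frac i\hbar{\rm Tr}\Big[\delta G^+\big({\cal W}[FZ]-F\,{\cal W}[Z]\big)\Big]
+\frac i\hbar{\rm Tr}\Big[\delta G^-\big({\cal W}[ZF]-{\cal W}[Z]\,F\big)\Big].
\end{equation}
According to Eq.~(\ref{w}), both round brackets have the slowly varying Wigner
function $(\hbar/2\pi)\int d\theta'\,w\,\tilde f'(f'-f)$; operator ordering
matters only at higher order. The oscillating part of $K$ is therefore
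\begin{equation}
K^{osc}(\tilde s,s)={\rm Tr}\left\{\delta{\cal A}\left[\tilde sf
 -\int d\theta'\,w\,\tilde f'\,(f'-f)\right]\right\}.
\label{Kosc}
\end{equation}

Eq.~(\ref{Kosc}) is a density of states weighted with a classical observable.
For isolated orbits and slowly varying $\psi$, the weighted trace formula
\cite{Gutz} states that
\begin{subequations}\label{gutz}
\begin{gather}
{\rm Tr}(\psi\,\delta{\cal A})=\frac2h\sum_{po}D^{po}\oint\psi\,dt\;,\\
D^{po}=\sum_{r=1}^\infty
 \frac{R_r\,\exp\left[-\frac r2\oint(\tau_s^{-1}+\gamma)\,dt\right]}
      {|\det({\bf M}^r-{\bf 1})|^{1/2}}\,
 \cos\left[r\left(\frac S\hbar-\frac{\pi\mu}2\right)\right].
\end{gather}
\end{subequations}
The sum runs over primitive orbits that close in the plane, with action $S$,
period $T$, Maslov index $\mu$ and monodromy matrix ${\bf M}$. The smooth
self-energy $\bar\Sigma={\cal W}[\bar G^+]$ is of order $\hbar$, so it only
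multiplies each path by $\exp(-i\int\bar\Sigma\,dt/\hbar)$. This produces the
damping shown and a phase which we include in $S$. Averaging over the Fermi
distribution gives the factor $R_r=\kappa_r/\sinh\kappa_r$, with
$\kappa_r=\pi rT/\hbar\beta$ at inverse temperature $\beta$. Thus $K^{osc}$ is
smaller than the Boltzmann value by one power of $\hbar$.

Three kinds of terms have been dropped. The first is the feedback of
$\delta\Sigma={\cal W}[\delta G^+]$ on Eq.~(\ref{gutz}) through
$\bar G^+\delta\Sigma\,\bar G^+$. It is smaller by a factor $\hbar$, since
${\cal W}$ is of that order and the smooth part of a product of two retarded
functions contains no compensating factor $\tau_s/\hbar$.

The second kind is quadratic in the returning paths. At coinciding points
$\bar G\sim\hbar^{-2}$ and $\delta G\sim\hbar^{-3/2}$. Such terms are therefore
of the order of $K^{osc}$ \emph{before} the impurity positions are integrated
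over, and their integrands carry sums and differences of path actions as
phases. If the phase cancels identically, the term does not oscillate with
energy. Otherwise the integration by stationary phase costs a further positive
power of $\hbar$, unless periodic orbits fill an open part of the energy shell.

The third kind consists of diagrams with crossed impurity lines, which are
absent from Eqs.~(\ref{scba}). The same count applies to them. A closed
irreducible diagram with $n$ lines has $2n$ propagators and an integrand of
order $W^n\hbar^{-3n}\sim1$, compared with $W\bar G^2\sim\hbar^{-1}$ for the
Boltzmann collision term. Weak localization belongs to the part whose phases
cancel. Clusters of impurities within a wavelength of each other only correct
$w$ by a relative amount that vanishes with $\hbar$.

Eq.~(\ref{Kosc}) itself does not require isolated orbits, but only a local
density of states whose oscillation is relatively small. For families of orbits
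and near bifurcations, the corresponding form of ${\rm Tr}(\psi\,\delta{\cal A})$
can thus be used in place of Eq.~(\ref{gutz}).

To obtain the conductivity, let $\ell_j$ and $\tilde\ell_i$ be the lattice
periodic solutions of Eqs.~(\ref{boltz}) for $s=v_j$ and $\tilde s=v_i$, and
define
\begin{equation}
X_j=x_j-\ell_j\;,\qquad \tilde X_i=x_i+\tilde\ell_i\;.
\end{equation}
For a classical electron which is now at $z$ and suffers collisions at the rate
$w$, ${\bf X}(z)$ is its mean position in the remote past and
$\tilde{\bf X}(z)$ its mean position in the remote future. Collisions do not
change ${\bf r}$, so $\dot X_j=\int d\theta'\,w\,(X_j'-X_j)$. The square
bracket in Eq.~(\ref{Kosc}) becomes
\begin{equation}
\dot x_ix_j-\frac{d}{dt}(x_iX_j)+\int d\theta'\,w\,\tilde X_i'\,(X_j'-X_j)\;.
\label{bracket}
\end{equation}
The total derivative drops out on a closed orbit. For the St\v{r}eda term we
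integrate Eq.~(\ref{gutz}) with $\psi=1$ over energy and differentiate the
phase with respect to $B$, using $\partial S/\partial E=T$ and
$\partial S/\partial B=q\oint x\,dy$. This adds $\oint x_i\,dx_j$ to the weight
of the orbit, which cancels the contribution $\oint x_j\,dx_i$ of the first
term in (\ref{bracket}). We arrive at our main result,
\begin{subequations}\label{main}
\begin{gather}
\sigma_{ij}^{osc}=\frac{2g_s}{A}\,\frac{e^2}{h}\sum_{po}
 {\cal K}^{po}[\tilde X_i,X_j]\;D^{po},\label{sigma}\\
{\cal K}^{po}[\tilde X,X]=\oint dt\int d\theta'\,w\,\tilde X'\,(X'-X)\;,
\label{weight}
\end{gather}
\end{subequations}
where orbits related by a lattice translation are counted once. The same
expression gives the diagonal and the Hall components, and the same two
classical vector functions serve for all orbits.

The equation of motion of $X$ allows us to rewrite the weight as
\begin{equation}
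{\cal K}^{po}[\tilde X,X]=\oint\tilde X\,dX
 +\oint dt\int d\theta'\,w\,(\tilde X'-\tilde X)(X'-X)\;.
\label{sym}
\end{equation}
It is unchanged when constants are added to $X$ or $\tilde X$. Reversing $B$
and all velocities interchanges ${\bf X}$ and $\tilde{\bf X}$ and reverses the
orbit. An integration by parts then gives
$\sigma_{ij}^{osc}(B)=\sigma_{ji}^{osc}(-B)$ orbit by orbit. In an isolated dot
${\bf X}$ is constant, so all weights vanish, as they must for an insulator.

The relation to Eq.~(\ref{old}) is most easily seen for isotropic scattering.
Let $\phi_j$ and $\tilde\phi_i$ be the averages of $X_j$ and $\tilde X_i$ over
$\theta$. The function $\phi_j({\bf r})$ is the profile of the electrochemical
potential when its mean gradient points along $j$. From
$\dot X_j=(\phi_j-X_j)/\tau_s$ we get
$\phi_j-X_j=\int_0^\infty dt'\,e^{-t'/\tau_s}\dot\phi_j(t-t')$. Inserting this
into Eq.~(\ref{weight}) and integrating by parts yields, for
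${\cal K}_{ij}={\cal K}^{po}[\tilde X_i,X_j]$,
\begin{equation}
{\cal K}_{ij}=\oint dt\int_0^\infty dt'\,e^{-t'/\tau_s}\,
 \dot{\tilde\phi}_i(t)\,\dot\phi_j(t-t')+\oint\tilde\phi_i\,d\phi_j
 +\oint\frac{dt}{\tau_s}\,{\rm Cov}_\theta(\tilde X_i,X_j)\;,
\end{equation}
where the covariance is taken over directions at fixed position. The
correlation function and the area term of Refs.~\cite{Richter,HvO} result if
one sets $\phi_j=\tilde\phi_j=x_j$ and omits the last term. The first step
ignores the distortion of the driving field by the antidots, and the second
ignores the oscillation of the scattering rate. Neither error is small in
$\hbar$.

For the conductance we take $s=\gamma_b$ and $\tilde s=\gamma_a$. The solutions
of Eqs.~(\ref{boltz}) are the probability $f_b(z)$ that the electron has come
from contact $b$ and the probability $\tilde f_a(z)$ that it will leave through
contact $a$. For $s=\gamma$ the solution is $f=1$. Eqs.~(\ref{land}),
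(\ref{Kosc}) and (\ref{gutz}) give
\begin{equation}
{\cal G}_{ab}^{osc}=2g_s\frac{e^2}{h}\sum_{po}\left\{
 {\cal K}^{po}[\tilde f_a,f_b]+\oint\gamma_a(\delta_{ab}-f_b)\,dt\right\}D^{po}.
\label{Gosc}
\end{equation}
Since $\sum_bf_b=\sum_a\tilde f_a=1$, the curly bracket vanishes when summed
over $b$, and it reduces to $\oint df_b=0$ when summed over $a$. Each orbit
thus conserves current by itself.

For an orbit which avoids the contacts only ${\cal K}^{po}$ remains. Let
$\Delta\tilde f$ and $\Delta f$ be the ranges of the two functions over the
orbit and the points reached from it in one collision. Subtracting from
$\tilde f$ the midpoint of its range in Eq.~(\ref{weight}), we find
\begin{equation}
\left|{\cal K}^{po}[\tilde f,f]\right|\le
 \Delta\tilde f\,\Delta f\oint\frac{dt}{2\tau_s}\;.
\label{bound}
\end{equation}
The same bound holds for $\tilde X$ and $X$. In Eq.~(\ref{Gosc}) both ranges
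are at most one, so the weight cannot exceed half the mean number of collisions
per period.

These results connect the two semiclassical pictures. The open trajectories of
the Landauer approach determine $f_b$ and $\tilde f_a$. A trapped orbit
supplies the phase, and it is visible because impurities transfer electrons
between it and the open trajectories. Consider in particular a large array. Let
$u_b({\bf r})$ be the macroscopic potential for unit voltage on contact $b$,
and $\tilde u_a$ the corresponding potential in the reversed field. Away from
the edges, $f_b=u_b-\ell_j\partial_ju_b$ and
$\tilde f_a=\tilde u_a+\tilde\ell_i\partial_i\tilde u_a$ solve
Eqs.~(\ref{boltz}) up to second derivatives of the potentials. Near a given
orbit they equal $X_j\partial_ju_b$ and $\tilde X_i\partial_i\tilde u_a$ up to
constants. Summing Eq.~(\ref{Gosc}) over the cells, we obtain
\begin{equation}
{\cal G}_{ab}^{osc}=\int d{\bf r}\;
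 \partial_i\tilde u_a\;\sigma_{ij}^{osc}\;\partial_ju_b
\end{equation}
apart from edge terms. This is precisely the change in conductance of an ohmic
sample whose conductivity is changed by Eq.~(\ref{sigma}). The order of limits
matters here. If the disorder is removed before $\hbar\to0$, then $f_b$ is
discontinuous at the orbit and our derivation does not apply; orbit terms of a
different origin then appear, such as the steps in the transmission of a clean
saddle \cite{saddle}.

We now evaluate the weights, beginning with the unmodulated 2DEG as a test. In
complex notation $v=v_x+iv_y$ obeys $\dot v=i\omega v$, with $\omega$ the
cyclotron frequency. Writing $g=1/\tau_{tr}$, Eqs.~(\ref{boltz}) are solved by
$\ell=v/(g+i\omega)$ and $\tilde\ell=v/(g-i\omega)$. The two terms of
Eq.~(\ref{sym}) give
\begin{equation}
{\cal K}_{xx}+i{\cal K}_{xy}=\frac{Tv_F^2}{2}\;
 \frac{ig^2/\omega-2g}{(g+i\omega)^2}\;.
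\label{free}
\end{equation}
Let $\nu$ be the mean density of states and $\delta\nu\ll\nu$ its oscillation.
Then $\sigma_{xx}+i\sigma_{xy}$ is the Drude value
$e^2\nu v_F^2/[2(g+i\omega)]$ plus $e^2\delta\nu/T$ times Eq.~(\ref{free}).
Inverting, we find
\begin{equation}
\frac{\delta\rho_{xx}}{\rho_{xx}}=2\,\frac{\delta\nu}{\nu}\;,\qquad
\frac{\delta\rho_{xy}}{\rho_{xy}}=-\frac{1}{(\omega\tau_{tr})^2}\,
 \frac{\delta\nu}{\nu}\;,
\end{equation}
with $\tau_s$ appearing only in the damping of $\delta\nu$. These are the known
results of the conserving quantum theory \cite{SdH}. Eq.~(\ref{old}) does not
reproduce them: for $\omega\tau_s\gg1$ the ratio of the weights is
${\cal K}_{xx}/{\cal C}_{xx}=2\tau_s/\tau_{tr}$. For $g\ll\omega$ both
${\bf X}$ and $\tilde{\bf X}$ become the guiding centre, so Eq.~(\ref{sym}) can
be viewed as an extension of the familiar picture of guiding centre jumps
\cite{AH} to arbitrary dynamics.

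The sign can change as well. A Fourier expansion along the orbit shows that
${\cal C}_{xx}\ge0$, which would make every orbit modulate $\sigma_{xx}$ in
phase with the density of states. Take, however, an array of separate parallel
channels with any profile $V(y)$ and with isotropic scattering. Because
$v_x+\omega y$ is conserved between collisions,
$\ell_x=\tilde\ell_x=\tau_s(v_x+\omega y)$ solves Eqs.~(\ref{boltz}) exactly in
each channel. The first term of Eq.~(\ref{sym}) vanishes, and
\begin{equation}
{\cal K}_{xx}=-\tau_s\oint\left(v_x^2+{\bf v}^2/2\right)dt<0
\end{equation}
for every closed orbit and at every field.

In antidot lattices made from modulation doped layers, $\tau_s$ is comparable
to the shortest periods while $\tau_{tr}$ is much longer. We therefore scale
all deflection angles by a factor $\theta_0\to0$ at fixed $\tau_s$, assuming a
rapidly decaying angular distribution. This limit is taken after $\hbar\to0$.
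For a lattice constant $d$ it describes the range
$(k_Fd)^{-1/2}\ll\theta_0\ll1$. Eq.~(\ref{old}) is independent of $\theta_0$,
whereas the weights (\ref{weight}) of stable and unstable orbits behave very
differently.

Let a stable orbit be surrounded by invariant tori labelled by an action $I$;
we disregard the thin resonance layers between them. Expand $X$ in powers of
$\theta_0$ inside this island. Constants solve the kinetic equation for $X$
exactly, so the first non-constant coefficient $X_*$ must satisfy
$\dot X_*=0$ and can depend on $I$ only. Now integrate the kinetic equation over
the interior of the torus $I=I_0$. The term $\dot X$ drops out. On slowly
varying functions the collision term acts as
$-\tau_{tr}^{-1}\partial_\theta^2$, so that
\begin{equation}
\frac{dX_*}{dI}(I_0)\int d{\bf r}\,d\theta\;\delta(I-I_0)\,
 \frac{(\partial_\theta I)^2}{\tau_{tr}}=0\;.
\end{equation}
The integral is positive, and hence there is no non-constant coefficient. This
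is the Prandtl--Batchelor argument for closed streamlines \cite{PB}. The
conclusion extends to the central orbit, since the value of $X$ at an interior
point is an average of its values where the electron entered the torus. The
same reasoning applies to $\tilde X$. By Eq.~(\ref{bound}), \emph{the weight of
the stable orbit vanishes to all orders in $\theta_0$}, although its
contribution to the density of states is unchanged.

Near an unstable orbit the normal displacement is
$\xi_+y_+(t)+\xi_-y_-(t)$. The Floquet solutions satisfy
$y_\pm(t+T)=\Lambda^{\pm1}y_\pm(t)$, with $|\Lambda|=e^{\lambda T}$, and we
normalize them by $y_-\dot y_+-y_+\dot y_-=1$. A deflection by $\delta\theta$
at speed $v$ changes $\xi_\pm$ by $\pm vy_\mp\delta\theta$. An electron
starting near the orbit leaves along the unstable manifold, and it has arrived
along the stable one. Let $\tilde\Phi(\xi_+)$ and $\Phi(\xi_-)$ be the values
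of $\tilde X$ and $X$ on these outgoing and incoming trajectories, at a small
fixed distance from the orbit. We assume that they have limits as
$\theta_0\to0$, at least after local averaging over $\xi_\pm$. (In a finite
device from which almost all such trajectories escape, the limits for
$\tilde f_a$ and $f_b$ are the contact probabilities of the clean motion.) Near
the orbit we then have
\begin{equation}
\tilde X=\Big\langle\tilde\Phi\Big(\xi_++\sum_{t_k>t}(vy_-)_{t_k}\,
 \delta\theta_k\Big)\Big\rangle,\qquad
X=\Big\langle\Phi\Big(\xi_-+\sum_{t_k<t}(vy_+)_{t_k}\,
 \delta\theta_k\Big)\Big\rangle,
\label{inner}
\end{equation}
averaged over the collision times $t_k$ and angles $\delta\theta_k$. Both sums
converge geometrically. The labels $\xi$ and $\Lambda\xi$ describe the same
trajectory shifted by one period, so $\tilde\Phi$ and $\Phi$ are invariant under
$\xi\to\Lambda\xi$. Multiplying all deflections by $\Lambda$ consequently
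leaves Eq.~(\ref{weight}) unchanged. Thus \emph{the weight of an unstable orbit
approaches a periodic function of $\ln\theta_0$, with period $\lambda T$}.
Unlike the SdH weight (\ref{free}), it does not decay as $\tau_{tr}\to\infty$
unless this function vanishes identically.

The limit can be computed for nearly touching antidots, where an orbit bounces
across the narrow gap between two chaotic cells. The slow motion through the
gap is that of an inverted oscillator. Hence $\lambda T\ll1$ and
$y_\pm\simeq e^{\pm\lambda t}\chi(t)$ with a common periodic function $\chi$. An
electron which enters a cell is randomized before it leaves, and by the
inversion symmetry of the lattice its mean position then stays at the centre of
that cell. Up to constants, therefore,
$\tilde\Phi_i(\xi)=\Phi_i(\xi)=(d_i/2)\,{\rm sgn}\,\xi$, where ${\bf d}$ joins
the centres of the two cells. On the orbit itself ${\bf X}$ is constant, so
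only the second term of Eq.~(\ref{sym}) contributes.

For $\lambda\tau_s\ll1$, which is compatible with $\tau_s\sim T$, many
collisions enter the sums in Eq.~(\ref{inner}). The sums are then Gaussian,
with variances $c\,e^{\mp2\lambda t}/\lambda$, where $c$ is the average of
$v^2\chi^2/\tau_{tr}$ over a period. On the orbit this gives
$\partial_\theta\tilde X_i=-\partial_\theta X_i
=d_i\,v\chi\,(\lambda/2\pi c)^{1/2}$, and
\begin{equation}
{\cal K}_{ij}=\oint dt\;\frac{2}{\tau_{tr}}\,
 \partial_\theta\tilde X_i\,\partial_\theta X_j
 =-\frac{\lambda T}{\pi}\,d_id_j\;.
\end{equation}
The disorder has dropped out. The weight is negative and is set by the lattice
constant, whereas ${\cal C}_{xx}$ is non-negative and is set by the small size
of the orbit. Since $|\det({\bf M}-{\bf 1})|^{1/2}\simeq\lambda T$, this orbit
contributes to $\sigma_{xx}$ of a square lattice a first harmonic of amplitude
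$2g_se^2/\pi h$, times the thermal and lifetime factors, in antiphase with the
density of states.

To conclude, charge conservation leaves the phases and stability factors of the
semiclassical conductivity intact but replaces its amplitudes by
Eq.~(\ref{weight}). The resulting trace formula contains the quantum theory of
weak SdH oscillations, carries over to the averaged Landauer--B\"uttiker
conductance, and predicts that small angle scattering selects the unstable
orbits. We have not computed ${\bf X}$ for the potential of a particular
sample, so a quantitative comparison with the data of Ref.~\cite{Weiss} remains
to be made. The crossover to the clean limit, in which $\tau_s$ exceeds the
Ehrenfest time, is also left open.

\end{document}
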